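# Non-Raman dark states for arbitrary angular momenta and polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an atom in which two degenerate hyperfine levels are coupled by a radio-frequency (rf) field, while one of them, with angular momentum $F$, is probed by a laser. Such an atom can have dark states that need no two-photon resonance. They were predicted in a four-level model of hydrogen, for parallel or perpendicular polarizations. We find all polarization geometries in which they exist, for every $F$, every dipole-allowed excited level and arbitrary, not necessarily coplanar, polarization ellipses. There are three regular families and an explicit table of exceptions with $F=1,\frac32,2$. The perpendicular resonance occurs only for $F=1$ and $F=2$. Whenever a non-Raman dark state exists, optical pumping makes a collisionless gas completely transparent, at all detunings and intensities. For a hydrogen or alkali gas with the full nonlinear spin-exchange relaxation, we show that at most two dark states survive. They are the stretched states along the two axes of the rf polarization ellipse.

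## I. Introduction

Coherent population trapping occurs when excitation amplitudes interfere destructively and leave a superposition of long-lived states uncoupled from light [1]. These dark states underlie electromagnetically induced transparency (EIT) and its applications to slow light, light storage and frequency standards [2]. In a Lambda system the dark state exists only at two-photon resonance. An rf field that couples one ground state to an additional level splits this Raman resonance into several components [3].

Zeeman degeneracy adds the polarization as a control parameter. For a single elliptically polarized field the dark states are known for all angular momenta [4–7], and they can be built from two spinors associated with the polarization vector [5]. For two lasers, polarizations that produce pure Raman dark states were found in Ref. [8]. General algebraic criteria for dark states have also been given [9–11]. They reduce the question to a rank test for a given Hamiltonian, but do not say which polarizations pass the test at a given angular momentum.

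Ahmedov and Birlikseven [12] observed that an rf field acting on a degenerate level allows dark states that depend only on the relative polarization of the rf and probe fields. They called them non-Raman dark states. In their hydrogen model ($F=1$, coplanar fields) these appear when the scalar or the vector product of the polarizations vanishes. They treated a warm gas with a linearized spin-exchange term, and expected alkali atoms to behave similarly.

In this work we solve the problem for all angular momenta and polarizations, keeping every Zeeman sublevel. The hydrogen rule turns out to be exceptional. For $F\ge\frac52$ there is no perpendicular resonance between linear polarizations, and the parallel one generalizes to the condition that the two ellipses have a common axis, in a sense defined below. We also determine which dark states withstand spin exchange, with no linearization and no expansion in the field amplitudes.

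In Sec. II we define the model and classify its non-Raman dark states. Section III treats optical pumping and spin exchange, and Sec. IV contains the conclusions. Three appendices complete the derivations.

## II. Dark states

We label the levels as in Ref. [12]. The level $E_1$ has angular momentum $F$. The rf field couples it to another hyperfine level $E_3$ of the same electronic state, with $F_r=F\pm1$. The probe couples it to an excited level $E_4$ with $F_e=F$ or $F\pm1$. A coupling laser connects $E_4$ to a metastable level $E_2$, which may have any degeneracy or be absent. There is no static field. In the rotating-wave approximation ($\hbar=1$),

$$
\begin{aligned}
H&=H_r+\Delta_2P_2+\Delta P_4-\tfrac12(\Omega_pA+\Omega_cC+{\rm H.c.}),\\
H_r&=\delta P_3-\tfrac12\Omega_r(B+B^\dagger).
\end{aligned}\tag{1}
$$

Here $P_j$ projects on $E_j$, and $\Omega_p,\Omega_r>0$. The dipole operators $A$, $B$, $C$ describe the transitions $1\to4$, $1\to3$, $2\to4$. The probe and rf polarizations are complex vectors $\mathbf e$ and $\mathbf h$. If $E_3<E_1$, then $\mathbf h$ denotes the complex conjugate of the physical polarization. Scalar products are taken without conjugation.

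A dark state is an eigenvector of $H$ with no component in $E_4$. Let its other components be $f,f_2,f_3$ and its eigenvalue $\lambda$. Then

$$
\Omega_pAf+\Omega_cCf_2=0,\qquad (\lambda-\Delta_2)f_2=0,\qquad H_r(f+f_3)=\lambda(f+f_3).
$$

If $Af\neq0$, the two-photon detuning $\Delta_2$ must equal an eigenvalue of $H_r$, and we have a Raman dark state. If $f=0$, we have a trap state that no field touches. In the remaining case $f+f_3$ is dark for all $\Delta$ and $\Delta_2$, and we call it a non-Raman dark state. Eliminating $f_3$ gives

$$
Af=0,\qquad Kf=kf,\qquad f\ne0,\qquad K=B^\dagger B .\tag{2}
$$

Conversely, a solution of (2) with $k=0$ is itself dark. A solution with $k>0$ gives a dark doublet in the span of $f$ and $Bf$, with $2\lambda=\delta\pm(\delta^2+k\Omega_r^2)^{1/2}$. Equation (2) is the criterion of Refs. [10,11] written in the Morris–Shore basis [9]. It contains only the polarizations, and our task is to find when it has a solution.

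We use the Majorana–Schwinger representation [13]. States of angular momentum $F$ are homogeneous polynomials of degree $N=2F$ in $u,v$, with $|m\rangle\propto u^{F+m}v^{F-m}$, $u^\dagger=\partial_u$ and $v^\dagger=\partial_v$. A linear form $\ell$ is a spinor with a direction $\mathbf n$, and $\ell^N$ is the stretched state along $\mathbf n$. To a polarization we assign the quadratic form

$$
q_{\mathbf e}=-(e_x-ie_y)u^2+2e_zuv+(e_x+ie_y)v^2=\ell_1\ell_2 .\tag{3}
$$

We call the directions of $\ell_1,\ell_2$ the *axes* of the polarization. They are the oriented axes of the two circular cylinders of which the ellipse is a section [5,6], not its principal axes. They coincide for circular polarization and are opposite for linear polarization.

By the Wigner–Eckart theorem, the dipole couplings to $F+1$, $F$ and $F-1$ are, up to constants,

$$
T^+_{\mathbf e}f=q_{\mathbf e}f,\qquad
T^0_{\mathbf e}f=\partial_uq_{\mathbf e}\,\partial_vf-\partial_vq_{\mathbf e}\,\partial_uf,\qquad
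T^-_{\mathbf e}f=q_{\mathbf e}(\partial_v,-\partial_u)f .\tag{4}
$$

These operators are covariant under all linear substitutions of $u,v$, so their kernels can be read off at $q_{\mathbf e}=uv$ and $q_{\mathbf e}=u^2$. This gives the known single-field dark states [4–6]:

- For $F_e=F+1$ there are none.
- For $F_e=F$ the only one is $q_{\mathbf e}^{F}$, provided this is a polynomial.
- For $F_e=F-1$ they are $\alpha\ell_1^N+\beta\ell_2^N$, or $\ell_1^{N-1}(\alpha u+\beta v)$ for a circular probe.

We next need the eigenvectors of $K$. Put $\mathbf p(\eta)=\hat{\mathbf x}\cos\eta+i\hat{\mathbf y}\sin\eta$, and choose coordinates so that $\mathbf h=\mathbf p(\varepsilon)$ with $0\le\varepsilon\le\pi/4$. Then

$$
q_{\mathbf h}\propto u^2-\mu v^2,\qquad \mu=\tan(\tfrac\pi4-\varepsilon),\qquad
\mathbf n_\pm=\pm\hat{\mathbf x}\sqrt{1-\tan^2\varepsilon}+\hat{\mathbf z}\tan\varepsilon ,\tag{5}
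$$

where $\mathbf n_\pm$ are the rf axes. We denote their spinors by $\ell_\pm$. Absorbing a constant in $\Omega_r$, we have

$$
K=\begin{cases}(\partial_u^2-\mu\partial_v^2)\,(u^2-\mu v^2),&F_r=F+1,\\[2pt]
(v^2-\mu u^2)\,(\partial_v^2-\mu\partial_u^2),&F_r=F-1.\end{cases}\tag{6}
$$

There are three cases.

*Elliptical rf field* ($0<\mu<1$). Appendix A shows that every eigenvalue $k>0$ is nondegenerate and that its eigenvector has no repeated linear factor. The value $k=0$ occurs only for $F_r=F-1$, with eigenvectors $\alpha\ell_+^N+\beta\ell_-^N$.

*Circular rf field* ($\mu=0$). The monomial $u^av^b$ has eigenvalue $(a+1)(a+2)$ or $b(b-1)$. The eigenvectors are the monomials and, for $F_r=F-1$, the states $u^{N-1}(\alpha u+\beta v)$.

*Linear rf field* ($\mu=1$). Here we quantize along $\mathbf h$, so that $q_{\mathbf h}\propto uv$. The eigenvalues are proportional to $(a+1)(b+1)$ or $ab$, and the eigenvectors are $\alpha u^av^b+\beta u^bv^a$.

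Let $\mathcal N$ be the set of directions whose stretched state is an eigenvector of $K$. For $F\ge1$ the three cases give

$$
\mathcal N=\begin{cases}
\{\mathbf h,-\mathbf h\},&\text{linear rf field},\\
\{\hat{\mathbf z},-\hat{\mathbf z}\},&\text{circular rf field},\\
\{\mathbf n_+,\mathbf n_-\},&\text{elliptical rf field},\ F_r=F-1,\\
\varnothing,&\text{elliptical rf field},\ F_r=F+1.
\end{cases}\tag{7}
$$

They also show that any repeated factor of an eigenvector has its direction in $\mathcal N$. For $F=\frac12$, $K$ has eigenvalues $6+2\mu^2$ on $u$ and $2+6\mu^2$ on $v$. Then $\mathcal N$ is the whole sphere for a linear rf field and $\{\pm\hat{\mathbf z}\}$ otherwise.

Three families of solutions of (2) are now apparent.

1. $F_e=F-1$, and an axis of the probe belongs to $\mathcal N$.
2. $F_e=F$, and the probe is circular with its axis in $\mathcal N$.
3. $F_e=F$ is an integer, the rf field is linear or circular, and the probe is linear along its symmetry axis ($\mathbf h$ or $\hat{\mathbf z}$, respectively).

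In the first two families $f$ is a stretched state. In the third it is the $m=0$ state. We now look for all other solutions. For $F=0$ there is none, and for $F=\frac12$ every solution belongs to family 2. The case $F=1$ is solved in Appendix B, so let $N\ge3$.

Suppose $F_e=F$, so that $f=q_{\mathbf e}^F$. For a circular probe $f$ is stretched, which is family 2. Otherwise $F$ is an integer and $f$ has two distinct factors, each of multiplicity $F\ge2$. The only such eigenvector in the list above is $(uv)^F$, for a linear or circular rf field. This is family 3.

Suppose $F_e=F-1$. If $f$ has a repeated factor, the form of $\ker A$ shows that this factor divides $q_{\mathbf e}$. Its direction lies in $\mathcal N$, so we are in family 1. Otherwise the probe is not circular and $f=\alpha\ell_1^N+\beta\ell_2^N$ with $\alpha\beta\ne0$. Since $K$ is a second-order differential operator, $(K-k)\ell_j^N=\ell_j^{N-2}R_j$ with quadratic $R_j$. Equation (2) becomes

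$$
\alpha\,\ell_1^{N-2}R_1+\beta\,\ell_2^{N-2}R_2=0 .\tag{8}
$$

Thus $\ell_1^{N-2}$ divides $R_2$. For $N\ge5$ this forces $R_2=0$, so $\ell_2^N$ is an eigenvector and we are again in family 1. Only $N=3$ and $N=4$ remain, and they are solved in Appendix B. We arrive at the complete classification:

> *A non-Raman dark state exists if and only if the polarizations belong to one of the families 1–3 or to Table I. In particular, families 1–3 are exhaustive for all $F\ge\frac52$.*

**Table I.** Exceptional geometries. A condition on $\eta$ or $\nu$ means that $\mathbf e\propto\mathbf p(\eta)$, with $\nu=\tan(\frac\pi4-\eta)$. The vectors $\mathbf w_{1,2}$ are the two polarizations $\mathbf p(\eta)$ with $\tan2\eta=5\tan2\varepsilon$ ($\eta=\pm\pi/4$ for a circular rf field).

| $F\to F_e$ | $F_r$ | rf field | Probe |
|---|---|---|---|
| $1\to0$ | 0 | any | any |
| $1\to0$ | 2 | linear | any |
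| $1\to0$ | 2 | not linear | $e_z=0$, $\mathbf e\cdot\mathbf w_1=0$ or $\mathbf e\cdot\mathbf w_2=0$ |
| $1\to1$ | 0 | any | $\mathbf e\cdot\mathbf h=0$ or $\mathbf e\propto\mathbf h^*$ |
| $1\to1$ | 2 | linear | $\mathbf e\cdot\mathbf h=0$ |
| $1\to1$ | 2 | not linear | $\mathbf e\propto\hat{\mathbf z}$, $\mathbf w_1$ or $\mathbf w_2$ |
| $\frac32\to\frac12$ | $\frac12,\frac52$ | linear | $\mathbf e\cdot\mathbf e+3(\mathbf e\cdot\mathbf h)^2=0$ |
| $\frac32\to\frac12$ | $\frac12$ | elliptical | $\nu=-1/(3\mu)$ or $\nu=-3/\mu$ |
| $\frac32\to\frac12$ | $\frac52$ | elliptical | $3\mu\nu^2-(7-5\mu^2)\nu-\mu=0$ or $\mu\nu^2-(5-7\mu^2)\nu-3\mu=0$ |
| $2\to1$ | $1,3$ | linear | $\mathbf e\cdot\mathbf h=0$ |
| $2\to1$ | 1 | elliptical | $\nu=-1/\mu$ |
| $2\to1$ | 3 | elliptical | $\tan2\eta=-\frac73\tan2\varepsilon$ |

The first row contains the model of Ref. [12]. For fields in the $xy$ plane, the state that is always dark is $m=0$, which in that model is emptied by the coupling laser. Further dark states appear when $\mathbf e\times\mathbf h=0$ or $\mathbf e\cdot\mathbf h^*=0$. These are the two conditions found there.

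For two linear polarizations at an angle $\psi$, and transitions other than $1\to0$, the classification takes a simple form. A dark state exists at $\psi=0$ if $F_e=F-1$ or if $F_e=F$ is an integer. It exists at $\psi=\pi/2$ only for $1\to1$ and $2\to1$, and at no other angle. The perpendicular resonance is therefore present in $^{87}$Rb and $^{23}$Na, but absent in $^{133}$Cs and $^{40}$K.

A direct calculation confirms this and measures the remaining coupling. For $F_e=F-1$ and a linear probe, normalize $A^\dagger A=F^2-(\mathbf e\cdot\mathbf F)^2$. At $\psi=\pi/2$, its restriction to the eigenspace spanned by $|\pm m\rangle$ has diagonal elements $[F(F-1)+m^2]/2$. The off-diagonal element is nonzero only for $m=1$, where its modulus is $F(F+1)/4$. Over normalized eigenvectors of $K$ we therefore have

$$
\min\|Af\|^2=\begin{cases}(F-1)(F-2)/4,&F\ \text{integer},\\ (2F-1)^2/8,&F\ \text{half-integer}.\end{cases}\tag{9}
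$$

An alkali atom has only two ground hyperfine levels, so a coupling laser must act on $E_1$ or $E_3$. A state that is dark at all detunings then needs $f$, or respectively $Bf$, to be dark for that laser too. The classification applies again, because $BB^\dagger$ is the operator $K$ of the level $E_3$ for the polarization $\mathbf h^*$.

For example, take $^{87}$Rb with $F=2$, $F_r=F_e=1$ and $\nu=-1/\mu$. Then $f=uv(v^2-\mu u^2)$ and $Bf\propto uv$. This doublet stays dark in the presence of a $\hat{\mathbf z}$-polarized coupling laser on $F_r=1\to F_e=1$.

## III. Transparency of an atomic gas

A dark state produces transparency only if atoms reach it and stay in it. We first consider a collisionless gas, described by

$$
\dot\rho=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)+\sum_jL_j\rho L_j^\dagger,\qquad
H_{\rm eff}=H-\tfrac i2\Gamma P_4,\tag{10}
$$

with $\sum_jL_j^\dagger L_j=\Gamma P_4$. Three of the $L_j$ are the components of the dipole operator for the decay $4\to1$. The others describe decay to $E_2$ and $E_3$ with arbitrary branching ratios. Let $\mathcal D$ be the span of all dark states, including any Raman and trap states. Appendix C proves the following.

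> *If a non-Raman dark state exists, the population outside $\mathcal D$ decays exponentially, for every initial state and all detunings and intensities. If $\mathcal D=0$, every stationary state has a nonzero excited population.*

Doppler shifts only change the detunings, so the transparency holds in every velocity class.

When $F_r=F-1$ and $E_2$ is absent, there are no Raman or trap states. The stationary fluorescence then vanishes exactly at the geometries of Sec. II. For $F\ge\frac32$, $F_e\le F$ and an elliptical rf field, a circular probe gives zero fluorescence only when its axis is $\mathbf n_+$ or $\mathbf n_-$. By (3), these two null directions determine the rf polarization, whatever the rf amplitude and detuning.

We now turn to a dense gas of hydrogen or alkali atoms with nuclear spin $I\ge\frac12$. The levels $E_1$ and $E_3$ make up the whole ground state, and $E_2$ is absent. Spin exchange at a rate $\gamma>0$ contributes $\gamma(\rho^I\otimes\rho^S-\rho)$ to $\dot\rho$, where $\rho^I$ and $\rho^S$ are the reduced nuclear and electronic density matrices. It also adds a frequency-shift Hamiltonian proportional to $\langle\mathbf S\rangle\cdot\mathbf S$ [14,15].

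In the rotating frame we make the usual secular average over the hyperfine phase. The projector on the upper hyperfine level is $\Pi=(I+1+2\,\mathbf I\cdot\mathbf S)/(2I+1)$. Put $U_\theta=e^{-i\theta\Pi}$ and $\rho_\theta=U_\theta\rho U_\theta^\dagger$.

Call a solution dark if the excited level is empty throughout an open time interval. The optical coherences then vanish, and their equation of motion gives $A\rho=0$. Hence the ground-state density matrix is singular. It obeys

$$
\dot\rho=-i[H_r+H_{\rm ex},\rho]+\gamma(G-\rho),\qquad
G=\int_0^{2\pi}\frac{d\theta}{2\pi}\,U_\theta^\dagger(\rho_\theta^I\otimes\rho_\theta^S)U_\theta ,\tag{11}
$$

where $H_{\rm ex}$ is the averaged shift.

Fix a time in the interval and let $\xi\in\ker\rho$. The nonnegative function $\langle\xi|\rho|\xi\rangle$ has a minimum at that time, so (11) gives $\langle\xi|G|\xi\rangle=0$. The integrand is continuous and nonnegative, and therefore vanishes for every $\theta$. Thus the support of $\rho_\theta^I\otimes\rho_\theta^S$ lies in that of $\rho_\theta$. The opposite inclusion holds for any bipartite state. If $P$ projects on the support of $\rho$, we obtain

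$$
U_\theta PU_\theta^\dagger=P^I_\theta\otimes P^S_\theta\quad\text{for all }\theta ,\tag{12}
$$

with projectors $P^I_\theta$ and $P^S_\theta$.

The partial trace of (12) over the nucleus is $({\rm rank}\,P_\theta^I)P_\theta^S$. Its norm is continuous in $\theta$, so the ranks are constant and both factors are smooth. Differentiating at $\theta=0$ gives

$$
(P^I)'\otimes P^S+P^I\otimes(P^S)'=-\frac{2i}{2I+1}\,[\mathbf I\cdot\mathbf S,\,P^I\otimes P^S].\tag{13}
$$

If $P^S=1$, the linear independence of $1,S_x,S_y,S_z$ gives $[\mathbf I,P^I]=0$. Then $P^I=1$ by irreducibility, and $\rho$ is not singular, a contradiction.

Hence $P^S=|{\uparrow}\rangle\langle{\uparrow}|$ along some direction $\mathbf n$. The matrix element $\langle{\downarrow}|\cdots|{\uparrow}\rangle$ of (13) reads $I_+P^I=cP^I$ for a number $c$. Since $I_+$ is nilpotent, $c=0$, and $P^I$ projects on $m_I=I$. At every time, therefore, $\rho$ is a pure stretched state of the upper hyperfine level.

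On such a state $G=\rho$ and $[H_{\rm ex},\rho]=0$. This is the known immunity of end states to spin exchange [16]. The state can remain in the upper level only if the rf coupling to the lower level annihilates it, and it is then stationary. Take $E_1$ to be the upper level, so that $F=I+\frac12$ and $F_r=F-1$. The condition $T^-_{\mathbf h}\ell^N=0$ means $\mathbf n=\mathbf n_\pm$. Conversely, these two states solve (11). We conclude:

> *For any $\gamma>0$, the only possible dark solutions are the stretched states along $\mathbf n_+$ and $\mathbf n_-$. Such a state is dark if and only if its direction is an axis of the probe (for $F_e=F-1$), or the probe is circular about it (for $F_e=F$).*

If the probe acts on the lower hyperfine level, the same argument leaves only the trap states in $E_3$. An additional laser of a different frequency adds only the requirement that it annihilate the same stretched state.

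Spin exchange thus removes family 3 and every dark doublet. For linear polarizations only the parallel resonance on $F\to F-1$ remains exact. The surviving states are fully polarized, so they lie outside the linearization about zero spin used in Ref. [12]. The warm-gas transparency angle found there is a balance between absorption and gain, with the excited level populated.

## IV. Conclusions

We have determined all polarization geometries that give non-Raman dark states in an rf-coupled pair of hyperfine levels. They form three regular families and the exceptions of Table I. The parallel-or-perpendicular rule of the hydrogen model is special to small angular momenta. For $F\ge\frac52$ and $F_e=F-1$, the probe must have an axis in the set (7).

Without collisions, each of these geometries leads to complete transparency from any initial state. With spin exchange, only the two stretched states along the rf axes can remain dark.

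The results assume the rotating-wave and secular approximations, zero static field and a resolved excited level. We have not studied the stability of the stretched solutions in the collisional gas, or the residual absorption of the resonances that collisions destroy.

## Appendix A: Dressed states in an elliptical field

Let $0<\mu<1$, $Q=u^2-\mu v^2$ and $D=\partial_u^2-\mu\partial_v^2$. For $k>0$, both eigenvalue problems (6) reduce to

$$
Q\,Dg=kg .\tag{A1}
$$

For $F_r=F+1$ take $g=Qf$. For $F_r=F-1$ take $g=f$ and interchange $u$ and $v$. In particular, $Q$ divides $g$. We adapt the classical argument on the zeros of polynomial solutions of second-order equations, familiar for Majorana polynomials in the Lipkin model [17].

Suppose $g=\ell^jw$, where $\ell=\alpha u+\beta v$, $j\ge2$ and $\ell\nmid w$. Then

$$
Dg=j(j-1)(\alpha^2-\mu\beta^2)\ell^{j-2}w+2j\,\ell^{j-1}(\alpha\partial_u-\mu\beta\partial_v)w+\ell^jDw .
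$$

The product $Q\,Dg$ must be divisible by $\ell^j$. Since $Q$ has no repeated factor, this requires $\alpha^2=\mu\beta^2$. Then $Q(\beta,-\alpha)=(1-\mu^2)\beta^2\neq0$, so $\ell\nmid Q$. Consequently $\ell$ divides $(\alpha\partial_u-\mu\beta\partial_v)w$.

The point $(\alpha,-\mu\beta)$ is a zero of $\ell$ and not of $w$. Euler's identity at this point gives $\deg w=0$. Thus $g\propto\ell^j$, which contradicts $Q\mid g$. So neither $g$ nor $f$ has a repeated factor.

If $Qw_1$ and $Qw_2$ were independent solutions with the same $k$, some combination of $w_1,w_2$ would vanish at a zero of $Q$. The corresponding solution would have a repeated factor. Hence $k$ is nondegenerate.

## Appendix B: Exceptional geometries

Equation (6) gives

$$
Ku^av^b=d_{ab}u^av^b-\mu a(a-1)u^{a-2}v^{b+2}-\mu b(b-1)u^{a+2}v^{b-2},\tag{B1}
$$

where

$$
d_{ab}=\begin{cases}(a+1)(a+2)+\mu^2(b+1)(b+2),&F_r=F+1,\\ b(b-1)+\mu^2a(a-1),&F_r=F-1.\end{cases}
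$$

We write $q_{\mathbf e}=q_1u^2+q_2uv+q_3v^2$, so that $T^-_{\mathbf e}=q_1\partial_v^2-q_2\partial_u\partial_v+q_3\partial_u^2$. The probe $\mathbf p(\eta)$ has $(q_1,q_2,q_3)\propto(1,0,-\nu)$, and $\tan2\eta=(1-\nu^2)/2\nu$.

**The case $F=1$.** Every state is $q_{\mathbf w}$ for a vector $\mathbf w$. It is dark for $F_e=0$ if $\mathbf e\cdot\mathbf w=0$, and for $F_e=1$ if $\mathbf e\propto\mathbf w$.

For $F_r=0$, and also for $F_r=2$ with a linear rf field, the eigenvectors of $K$ are $\mathbf h^*$ and all vectors with $\mathbf w\cdot\mathbf h=0$.

For $F_r=2$ and $0<\mu<1$ the eigenvectors are $uv$, that is $\hat{\mathbf z}$, and $u^2-\nu v^2$ with $k=d_{20}+2\mu\nu=d_{02}+2\mu/\nu$. Since $d_{20}-d_{02}=10(1-\mu^2)$, this gives $\tan2\eta=5\tan2\varepsilon$. For $\mu=0$ they are the three monomials. The first six rows of Table I follow.

**The cases $N=3,4$ with $F_e=F-1$.** By Sec. II we may assume that $f$ has no repeated factor. This excludes a circular rf field.

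Suppose first that $T^-_{\mathbf h}f=0$. If $q_{\mathbf e}$ and $q_{\mathbf h}$ were coprime, their products with linear forms would span all cubics. Every third derivative of $f$ would then vanish, which is impossible. So the two fields share an axis. This places in family 1 the eigenvectors with $k=0$, and the eigenvectors $\alpha u^N+\beta v^N$ of a linear rf field.

For a linear rf field, quantized along $\mathbf h$, two eigenspaces remain.

- For $f=\alpha u^2v+\beta uv^2$, darkness means $q_1\beta=q_2\alpha$ and $q_3\alpha=q_2\beta$. A solution exists if and only if $q_2^2-q_1q_3=\mathbf e\cdot\mathbf e+3(\mathbf e\cdot\mathbf h)^2$ vanishes.
- For $f=\alpha u^3v+\beta uv^3$, darkness means $q_2=0$ and $q_1\beta+q_3\alpha=0$. A solution exists if and only if $\mathbf e\cdot\mathbf h=0$.

For an elliptical rf field and $k>0$, nondegeneracy implies that $f$ is even or odd in $v$. Three of the four parity sectors are two-dimensional:

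$$
f=\alpha u^av^b+\beta u^{a-2}v^{b+2},\qquad (a,b)=(3,0),\ (2,1),\ (3,1).
$$

Here $\alpha\beta\ne0$ by (B1). The term $\partial_u\partial_vf$ is nonzero and has the opposite parity to the other terms of $T^-_{\mathbf e}f$, so $q_2=0$. Darkness then reads $(b+1)(b+2)\beta=\nu a(a-1)\alpha$. Substituting this in the two eigenvalue equations and eliminating $k$, we find

$$
\mu a(a-1)\nu^2-(d_{ab}-d_{a-2,b+2})\,\nu-\mu(b+1)(b+2)=0 .\tag{B2}
$$

Conversely, each root of (B2) gives a solution of (2).

For $F_r=F+1$, the three differences $d_{ab}-d_{a-2,b+2}$ are $14-10\mu^2$, $10-14\mu^2$ and $14(1-\mu^2)$. For $F_r=F-1$, Eq. (B2) is the product of $\nu-\mu$ with $3\mu\nu+1$, $\mu\nu+3$ and $\mu\nu+1$, respectively, up to a constant. The root $\nu=\mu$ is $\mathbf e=\mathbf h$, which belongs to family 1. The other roots give the remaining rows of Table I.

In the last sector $f=c_0u^4+6c_2u^2v^2+c_4v^4$, and the eigenvalue equations are

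$$
(d_{40}-k)c_0=(d_{04}-k)c_4=12\mu c_2,\qquad (d_{22}-k)c_2=2\mu(c_0+c_4).
$$

If $c_2=0$, they give $d_{40}=d_{04}$, that is $\mu=1$, which is excluded. If $c_2\ne0$, darkness requires $q_2=0$ and $c_0c_4=c_2^2$. The equations then imply

$$
4k=6d_{22}-d_{40}-d_{04},\qquad (d_{40}-k)(d_{04}-k)=144\mu^2 .
$$

For $F_r=1$ the first relation gives $k=0$. For $F_r=3$ it gives $k=10(1+\mu^2)$, and the second becomes $(1-\mu^2)^2=0$. This sector therefore contributes nothing, and the table is complete.

## Appendix C: Optical pumping

We use the standard invariant-subspace method for Lindblad equations [18]. Let $\sigma\ge0$ be a nonzero stationary solution of (10), with support $\mathcal S$, and let $\xi\in\ker\sigma$. The expectation value of (10) in $\xi$ gives $\sigma L_j^\dagger\xi=0$. Applying (10) to $\xi$ then gives $\sigma H_{\rm eff}^\dagger\xi=0$. So $\mathcal S$ is invariant under all $L_j$ and under $H_{\rm eff}$.

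If $W=P_4\mathcal S$ is zero, then $\mathcal S$ is invariant under $H$ and lies in $\mathcal D$. This proves the statement for $\mathcal D=0$.

Let $W\neq0$, and let $L$ run over linear combinations of the three decay operators $4\to1$. Then $LW\subset\mathcal S$. Applying $P_4H_{\rm eff}$ gives $ALW\subset W$. We claim that $\mathcal S\supset\ker A$. By covariance it suffices to take $q_{\mathbf e}=uv$ or $u^2$. We use the fact that a nonzero subspace invariant under a nilpotent operator meets its kernel.

For $F_e=F-1$, $L$ is multiplication by an arbitrary quadratic form.

- If $A=\partial_u\partial_v$, the operators $Au^2$ and $Av^2$ are nilpotent, with kernels spanned by $u^{N-2}$ and $v^{N-2}$. Both vectors lie in $W$, so $u^N,v^N\in\mathcal S$.
- If $A=\partial_v^2$, the operator $A\,uv$ is nilpotent, with kernel spanned by $u^{N-2}$. So $u^N,u^{N-1}v\in\mathcal S$.

For $F_e=F$, $L$ is an arbitrary combination of $F_\pm$ and $F_z$.

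- If $A=F_+$, take $0\ne w\in W$ and the largest $j$ with $F_+^jw\ne0$. This vector is proportional to $|F\rangle$. Since $W$ is invariant under $F_+^2$, the state $|F\rangle$ lies in $F_+W$ for odd $j$ and in $F_zW$ for even $j$. Hence it lies in $\mathcal S$.
- If $A=F_z$, only integer $F$ matters. The nilpotent operator $F_zF_+$ gives a nonzero vector $\alpha|F\rangle+\beta|{-1}\rangle\in W$. For $F=1$, one of $F_\pm$ maps it to a nonzero multiple of $|0\rangle$. For $F\ge2$, $F_z^2$ separates the two terms, and repeated use of $F_zF_-$ takes $|F\rangle$ to $|1\rangle$. So $W$ contains $|1\rangle$ or $|{-1}\rangle$, and again $|0\rangle\in\mathcal S$.

This proves the claim. Suppose now that (2) has a solution $f$. Then $f\in\mathcal D\cap\ker A$. A stationary support either lies in $\mathcal D$ or contains $f$, so none is orthogonal to $\mathcal D$.

Let $P_\perp$ project on $\mathcal D^\perp$. It commutes with $H_{\rm eff}$, and $L_j=L_jP_\perp$. Hence $\rho_\perp=P_\perp\rho P_\perp$ obeys a closed linear equation, with

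$$
\frac{d}{dt}{\rm Tr}\,\rho_\perp=-\sum_j{\rm Tr}\,[(1-P_\perp)L_j\rho_\perp L_j^\dagger]\le0 .
$$

If this trace did not tend to zero, a limit point of the time averages of $\rho_\perp$ would be a nonzero positive stationary solution with no flow into $\mathcal D$. It would solve (10) and have support orthogonal to $\mathcal D$, which we have excluded. So $\rho_\perp\to0$ for all initial states. For a linear equation in finite dimension, this decay is exponential.
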